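\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\nz}{\mathbb{N}}
\newcommand{\fz}{\mathbb{F}}
\newcommand{\mx}{\mathcal{M}}
\newcommand{\ds}{\mathscr{D}}
\newcommand{\ps}{\mathscr{P}}
\newcommand{\js}{\mathscr{J}}
\newcommand{\sy}{\mathscr{S}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[A short proof of free monotone transport]{A short proof of free monotone transport for infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the free monotone transport theorem of Nelson and Zeng, with a larger range of admissible perturbations. The Schwinger--Dyson equation is obtained by differentiating the free Monge--Amp\`ere equation along one vector field, and the estimates come from a tensor norm with different radii on its two legs. We also show by an example that the theorem requires a condition on the operator norms of the variables, which the original statement omits.
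\end{abstract}

\section{Introduction}

One way to identify an operator algebra is to find generators whose joint law is already understood. For the free group factors the model generators are Voiculescu's free semicircular systems \cite{VDN}. Their law is characterized by an integration by parts formula, the Schwinger--Dyson equation. Guionnet and Shlyakhtenko \cite{GS14} proved that a small analytic perturbation of this equation changes neither the $C^*$-algebra nor the von Neumann algebra, by constructing a free version of Brenier's monotone transport \cite{Bre91}. Nelson and Zeng \cite{NZ} carried the theorem over to infinitely many variables and deduced that certain mixed $q$-Gaussian algebras are isomorphic to $L(\fz_\infty)$.

In both papers the transport solves a free Monge--Amp\`ere equation and is found by iteration. Two parts of the argument are long. The equation is related to the Schwinger--Dyson equation through a calculus of conjugate variables, and the iteration is controlled through multilinear estimates on monomials. The extensions in \cite{Ne15,HN} take the same route. Transport can also be built by integrating a flow \cite{DGS,JLS,JNP}. This reaches more general potentials in finitely many variables, but it needs substantial analytic preparation and is not designed to give monotone maps. It is therefore natural to ask:

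\begin{question}
Can monotone transport be constructed without conjugate variables and without the multilinear estimates?
\end{question}

We show that it can. Fix a free semicircular system $X=(X_n)_{n\in\nz}$ generating the tracial von Neumann algebra $(M,\tau)$. Write $\ps^{(r)}$ for the noncommutative power series that converge absolutely at radius $r$, and $\ds$ for the cyclic gradient. The full definitions are in Section \ref{sec:prelim}.

\begin{theorem}\label{main}
Let $R\ge S\ge4$ and $0<\delta\le1$. Let $Z=(Z_n)_{n\in\nz}$ be self-adjoint elements of a von Neumann algebra with a faithful normal state $\psi$. Suppose that the law of $Z$ is a free Gibbs state with perturbation $W=W^*\in\ps^{(R+1)}$, and that
\[
\sup_n\|Z_n\|\le R+1-\delta,\qquad \|W\|_{R+1}\le\frac{\delta^2}{2}\cdot\frac{R+1}{S+1}.
\]
Then there is a cyclically symmetric $g=g^*\in\ps^{(S)}$ such that $Y=X+(\ds g)(X)$ has the following properties.
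\begin{enumerate}
\item[(i)] $Y$ is a monotone transport from $\tau_X$ to $\psi_Z$.
\item[(ii)] $\sum_n\|\ds_n g\|_S\le\|W\|_S$.
\item[(iii)] $H(Y)=X$ for a bounded sequence $H=(H_n)_{n\in\nz}$ in $\ps^{(2.4)}$.
\end{enumerate}
In particular, $Z_n\mapsto Y_n$ extends to state-preserving isomorphisms
\[
C^*(Z_n\colon n\in\nz)\cong C^*(X_n\colon n\in\nz),\qquad W^*(Z_n\colon n\in\nz)\cong L(\fz_\infty).
\]
\end{theorem}

Nelson and Zeng state their result in two forms. The precise form \cite[Theorem 4.15]{NZ} assumes $\|W\|_{R+1}\le\frac e2\log\frac{R+1}{S+1}$. Since $e\log t\le t$, the case $\delta=1$ of Theorem \ref{main} gives all of its conclusions whenever $\sup_n\|Z_n\|\le R$. The introductory form \cite[Theorem 1.3]{NZ} takes $R>\max\{5,\sup_n\|Z_n\|\}$ and asks for a constant $C$ such that $\|W\|_R<C$ implies the two isomorphisms. Theorem \ref{main}, with $S=4$ and $R-1$ in place of $R$, gives
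\[
C=\frac R{10}\min\Big\{1,\;R-\sup_n\|Z_n\|\Big\}^2 .
\]

The parameter $\delta$ does not appear in \cite{NZ}, but it cannot be dispensed with. If the norms $\|Z_n\|$ may come arbitrarily close to the radius at which $W$ is measured, both forms are false, however small $W$ is (Proposition \ref{example}). The proof of \cite[Theorem 4.15]{NZ} relies on the uniqueness result \cite[Corollary 3.17]{NZ}, which requires $\sup_n\|Z_n\|<R-1$. Thus $\delta=1$ already covers every case to which that proof applies.

We now describe what is taken from earlier work and what is different. The Monge--Amp\`ere equation, and the plan of solving it by a contraction after dividing by the degree, are due to Guionnet and Shlyakhtenko. Lemma \ref{inverse} is a case of their inverse function theorem \cite[Corollary 2.4]{GS14}. Lemma \ref{unique} is the uniqueness argument of Guionnet and Maurel-Segala \cite[Theorem 2.1]{GMS}, preceded by a moment bound. We prove these in the form we need. The simplification has two sources.

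First, we never compute the conjugate variables of $Y$. We apply a derivation to the Monge--Amp\`ere equation and take the trace. If the derivation sends $Y_n$ to $P(Y)$ and the other $Y_i$ to zero, the result is exactly the Schwinger--Dyson equation tested on $P$. This replaces \cite[Lemma 4.1--Lemma 4.8]{NZ}, the theory of the adjoint Jacobian behind them, and the identities \cite[Lemmas 3.3 and 3.4]{GS14} which they import. The computation is modelled on Jacobi's formula for the derivative of a determinant. Its closest free relatives are Voiculescu's change of variables formula for free entropy \cite{Voi94} and the push-forward of potentials and of entropy maximizers in \cite{JLS}.

Second, we measure the two legs of a tensor at different radii. The Jacobian then becomes a bounded map into a Banach algebra, with no loss of radius on the leg that survives the partial trace. The logarithmic term is estimated by its Taylor series, which replaces \cite[Lemma 3.8--Lemma 3.11]{GS14}. The underlying geometric series already appears in \cite[Lemma 3.2]{NZ}, after the partial trace has been taken. The point is to use it beforehand, when the norm is still submultiplicative.

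Section \ref{sec:prelim} fixes notation and Section \ref{sec:est} contains the estimates. Theorem \ref{main} is proved in Section \ref{sec:constr}. Section \ref{sec:norm}, which the proof does not use, discusses the condition on $\|Z_n\|$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Power series}

Let $\ps$ be the unital $*$-algebra of polynomials in noncommuting self-adjoint indeterminates $T=(T_n)_{n\in\nz}$. Monomials are called words, and $|w|$ is the length of a word $w$. For $r,s\ge2$, let $\ps^{(r)}$ and $\ps^{(r\otimes s)}$ be the spaces of formal series on which the respective norms
\[
\Big\|\sum_w c_w w\Big\|_r=\sum_w|c_w|r^{|w|},\qquad
\Big\|\sum_{v,w}c_{v,w}\,v\otimes w\Big\|_{r\otimes s}=\sum_{v,w}|c_{v,w}|r^{|v|}s^{|w|}
\]
are finite. The norms increase with the radii. Both spaces are Banach algebras, the second under $(a\otimes b)(c\otimes d)=ac\otimes db$. The formula $(a\otimes b)\#c=acb$ defines a contractive action of $\ps^{(r\otimes r)}$ on $\ps^{(r)}$. The map $(a\otimes b)^\dagger=b^*\otimes a^*$ is conjugate-linear and multiplicative. Since these are weighted $\ell^1$-spaces, a bound for a linear map, or an identity between bounded linear maps, need only be checked on words.

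Let $\ps_1^{(r)}$ be the space of sequences $f=(f_n)_{n\in\nz}$ with $\|f\|_{r,1}=\sum_n\|f_n\|_r<\infty$. We write $f\cdot h=\sum_nf_nh_n$. If $v=(v_n)$ is a sequence in a unital Banach algebra and $\sup_n\|v_n\|\le r$, then evaluation $P\mapsto P(v)$ is a contractive homomorphism on $\ps^{(r)}$. All operator algebras are unital.

\subsection{Derivatives}

The free difference quotients, the cyclic derivatives, and the derivation in the direction of a sequence $h$ are given on words by
\[
\partial_nw=\sum_{w=aT_nb}a\otimes b,\qquad
\ds_nw=\sum_{w=aT_nb}ba,\qquad
D_hw=\sum_n\partial_nw\#h_n .
\]
Thus $D_hT_n=h_n$. The cyclic gradient is $\ds P=(\ds_nP)_n$, and the Jacobian of a sequence $f$ is the matrix $\js f=(\partial_jf_i)_{i,j}$.

Put $\Sigma1=0$ and $\Sigma w=w/|w|$ for $w\neq1$. The contraction $\sy P=T\cdot\ds\Sigma P$ kills constants and replaces every other word by the average of its rotations. Elements of its range are called \emph{cyclically symmetric}. We have $\ds\sy=\ds$, $\Sigma\sy=\sy\Sigma$ and $\partial_n(P^*)=(\partial_nP)^\dagger$, and the maps $\ds_n$, $\Sigma$, $\sy$ commute with $*$.

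\subsection{Free Gibbs states and transport}

The law of $Z$ with respect to $\psi$ is the functional $\psi_Z(P)=\psi(P(Z))$ on $\ps$. Call a unital linear functional $\varphi$ on $\ps$ \emph{$z$-bounded} if $|\varphi(w)|\le z^{|w|}$ for all words $w$. It then extends contractively to $\ps^{(z)}$.

\begin{defn}
Let $r>z\ge2$ and $W\in\ps^{(r)}$. A $z$-bounded functional $\varphi$ is a \emph{free Gibbs state with perturbation $W$} if it satisfies the Schwinger--Dyson equation
\begin{equation}\label{SD}
\varphi\big((T_n+\ds_nW)P\big)=(\varphi\otimes\varphi)(\partial_nP)\qquad(P\in\ps,\ n\in\nz).
\end{equation}
\end{defn}

Here $\ds_nW\in\ps^{(z)}$ by Lemma \ref{basic} below. We do not assume that $\varphi$ is tracial.

The proof of Theorem \ref{main} uses three standard facts about $X$ \cite{VDN,Voi98}: $\|X_n\|=2$, $M\cong L(\fz_\infty)$, and $\tau_X$ satisfies \eqref{SD} with $W=0$. We write $\tau$ also for the extension of $\tau_X$ to a contractive trace on $\ps^{(2)}$.

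\begin{defn}[{\cite[Definition 2.3]{NZ}}]
A \emph{transport from $\tau_X$ to $\psi_Z$} is a sequence $Y$ of self-adjoint elements of $M$ with $\tau_Y=\psi_Z$. It is \emph{monotone} if $Y-X$ is a limit in $\ell^2(\nz,L^2M)$ of sequences $(\ds p)(X)$, where $p\in\ps$ and $1+(\js\ds p)(X)\ge0$ on $\ell^2(\nz,L^2(M\bar\otimes M^{op}))$.
\end{defn}

\section{Estimates in infinitely many variables}\label{sec:est}

\subsection{Bounds on the derivatives}

\begin{lemma}\label{basic}
Let $r>s\ge2$ and $P\in\ps^{(r)}$, and put $c=\|P\|_r/(r-s)$.
\begin{enumerate}
\item[(i)] $\sum_n\|\partial_nP\|_{r\otimes s}\le c$ and $\sum_n\|\partial_nP\|_{s\otimes r}\le c$.
\item[(ii)] $\|\ds P\|_{s,1}\le c$, and $\|D_hP\|_s\le c\|h\|_{s,1}$ for $h\in\ps_1^{(s)}$.
\item[(iii)] $\|P(v)-P(v')\|\le c\sup_n\|v_n-v_n'\|$ for sequences $v,v'$ bounded by $s$ in a unital Banach algebra.
\item[(iv)] $\|\ds\Sigma P\|_{r,1}\le\|P\|_r/r$.
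\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a word of length $d\ge1$. Then
\[
ds^{d-1}\le\sum_{i+j=d-1}r^is^j\le\frac{r^d}{r-s}=c.
\]
The middle expression equals both sums in (i). The bounds in (ii) and (iii) hold with $ds^{d-1}$ in place of $c$; for (iii), change one letter at a time. Finally, $\|\ds P\|_{r,1}=dr^{d-1}$ gives (iv).
\end{proof}

\subsection{Matrix algebras with two radii}

Let $\mx^{(r\otimes s)}$ be the Banach algebra of $\nz\times\nz$ matrices $A$ over $\ps^{(r\otimes s)}$ with
\[
\|A\|_{r\otimes s}=\sum_{i,j}\|A_{ij}\|_{r\otimes s}<\infty .
\]
We adjoin the identity matrix when needed. All these algebras are subalgebras of $\mx^{(2\otimes2)}$, so a product does not depend on where it is computed. The algebra $\mx^{(r\otimes r)}$ acts contractively on $\ps_1^{(r)}$ by $(A\#h)_i=\sum_jA_{ij}\#h_j$. With $\Tr A=\sum_iA_{ii}$, the functional
\[
\theta=(\tau\otimes\tau)\circ\Tr
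\]
is a bounded trace on $\mx^{(2\otimes2)}$. Lemma \ref{basic}(i) gives
\begin{equation}\label{Jbound}
\|\js f\|_{r\otimes s},\ \|\js f\|_{s\otimes r}\le\frac{\|f\|_{r,1}}{r-s}\qquad(r>s\geq 2).
\end{equation}

From now on $S\ge4$, and $B$ denotes the complete metric space
\[
B=\big\{f\in\ps_1^{(S)}\colon f_n=f_n^*\text{ for all }n,\ \|f\|_{S,1}\le\tfrac14\big\}.
\]

\begin{lemma}\label{log}
For $f\in B$, the series
\[
L(f)=\sum_{m\ge1}\frac{(-1)^{m+1}}{m}\,(1\otimes\tau+\tau\otimes1)\Tr\big[(\js f)^m\big]
\]
converges to a self-adjoint element of $\ps^{(S)}$, and $\|L(f)-L(f')\|_S\le\frac87\|f-f'\|_{S,1}$ for $f,f'\in B$.
\end{lemma}

\begin{proof}
The map $(1\otimes\tau)\Tr\colon\mx^{(S\otimes2)}\to\ps^{(S)}$ is contractive. By \eqref{Jbound}, $\js f$ and $\js f'$ have norm at most $\frac18$ in $\mx^{(S\otimes2)}$, and
\[
\tfrac1m\|(\js f)^m-(\js f')^m\|_{S\otimes2}\le8^{1-m}\cdot\tfrac12\|f-f'\|_{S,1}.
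\]
The same holds for $(\tau\otimes1)\Tr$ and $\mx^{(2\otimes S)}$. Summing over $m$ gives convergence (take $f'=0$) and the Lipschitz bound. The entries of $\js f$, hence those of its powers, are fixed by $\dagger$. Since $((1\otimes\tau)\eta)^*=(\tau\otimes1)\eta^\dagger$, the sum is self-adjoint.
\end{proof}

\subsection{Inverse functions}

\begin{lemma}\label{inverse}
Let $f\in B$ and $Y=X+f(X)$. There is a sequence $H$ in $\ps^{(2.4)}$ with $\sup_n\|H_n\|_{2.4}\le3$ and $H(Y)=X$.
\end{lemma}

\begin{proof}
Let $u$ be a sequence bounded by $2.4$ in a unital Banach algebra. The map $v\mapsto u-f(v)$ preserves the set of sequences bounded by $3$. It is $\frac14$-Lipschitz there for the supremum norm, by Lemma \ref{basic}(iii) with $r=4$ and $s=3$. So $v+f(v)=u$ has exactly one solution bounded by $3$. Let $H$ be the solution for $u=T$ in $\ps^{(2.4)}$. As $\|Y_n\|\le\frac94$, we may evaluate $H+f(H)=T$ at $Y$. Then $H(Y)$ and $X$ are both solutions for $u=Y$ in $M$, so they are equal.
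\end{proof}

\subsection{Uniqueness of free Gibbs states}

\begin{lemma}\label{unique}
Let $\rho\ge5$, $0<\delta\le1$ and $\|W\|_\rho\le\delta^2\rho/10$. There is at most one $(\rho-\delta)$-bounded free Gibbs state with perturbation $W$.
\end{lemma}

\begin{proof}
Put $z=\rho-\delta$, $r=\rho-\delta/2$ and $\beta=\|\ds W\|_{r,1}$. Lemma \ref{basic}(ii) gives $\beta\le\delta\rho/5$, so
\begin{equation}\label{beta}
2+\beta\le2+\frac\beta{r-z}\le2+\frac{2\rho}5<r .
\end{equation}
Let $\varphi$ be such a state. Set $m_d=\sup_{|w|=d}|\varphi(w)|$ and $G_K=\sum_{d\le K}m_dr^{-d-1}$. Equation \eqref{SD} gives $m_{d+1}\le\sum_{i+j=d-1}m_im_j+\beta z^d$, and therefore
\[
rG_{K+1}\le1+G_K^2+\frac\beta{r-z}.
\]
Since $G_0=1/r$, induction and \eqref{beta} show that $G_K\le1$ for all $K$.

Let $\varphi'$ be a second such state. Put $\omega=\varphi-\varphi'$ and $\Delta=\sup_w|\omega(w)|r^{-|w|}\le2$. By \eqref{SD},
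\[
\omega(T_nw)=(\omega\otimes\varphi+\varphi'\otimes\omega)(\partial_nw)-\omega\big((\ds_nW)w\big).
\]
The bound on $G_K$, for $\varphi$ and for $\varphi'$, gives $|\omega(T_nw)|\le(2+\beta)\Delta r^{|w|}$. As $\omega(1)=0$, we obtain $r\Delta\le(2+\beta)\Delta$. By \eqref{beta}, $\Delta=0$.
\end{proof}

\section{Construction of the transport}\label{sec:constr}

Let $W=W^*\in\ps^{(S+1)}$. For $f\in B$, define the self-adjoint element
\[
\Phi(f)=L(f)-\tfrac12f\cdot f-W(T+f)\in\ps^{(S)}.
\]
We look for $f\in B$ satisfying
\begin{equation}\label{MA}
f=\ds\Sigma\,\Phi(f).
\end{equation}
This is a form of the free Monge--Amp\`ere equation of \cite{GS14}. We first show that a solution yields a free Gibbs state, and then that a solution exists.

\subsection{From (\ref{MA}) to the Schwinger--Dyson equation}

Fix $f\in B$ and write $y=T+f$ and $A=\js f$. By \eqref{Jbound}, $\|A\|_{3\otimes3}\le\|A\|_{4\otimes3}\le\frac14$. Hence $1+A$ is invertible in the unitization of $\mx^{(3\otimes3)}$. For $h\in\ps_1^{(3)}$, Lemma \ref{basic}(ii) shows that $D_h$ is bounded from $\ps^{(4)}$ to $\ps^{(3)}$ and from $\ps^{(3)}$ to $\ps^{(2)}$.

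\begin{lemma}\label{jacobi}
Let $h\in\ps_1^{(3)}$ and $k=(D_hy_i)_i=(1+A)\#h\in\ps_1^{(3)}$. Then
\[
\tau\big(D_hL(f)\big)=\theta\big((1+A)^{-1}\js k\big)-\tau(T\cdot h).
\]
\end{lemma}

\begin{proof}
Applied entrywise, $\widetilde D=D_h\otimes1+1\otimes D_h$ is a bounded derivation from $\mx^{(3\otimes3)}$ to $\mx^{(2\otimes2)}$. Checking on $a\otimes b$, we find
\[
\tau\circ D_h\circ(1\otimes\tau+\tau\otimes1)=(\tau\otimes\tau)\circ\widetilde D .
\]
Since $\theta$ is a trace, $\theta(\widetilde D(A^m))=m\,\theta(A^{m-1}\widetilde DA)$. Summing the series for $L(f)$ gives
\begin{equation}\label{dlog}
\tau\big(D_hL(f)\big)=\theta\big((1+A)^{-1}\widetilde DA\big).
\end{equation}
Next, for a word $w$ we have
\[
\partial_j(D_hw)=\widetilde D(\partial_jw)+\sum_i(\partial_iw)(\partial_jh_i),
\]
because $\partial_j$ acts either on a remaining letter of $w$ or inside the inserted $h_i$. Both sides define bounded maps from $\ps^{(4)}$ to $\ps^{(2\otimes2)}$, so the identity applies to the entries of $f$. As $k=h+D_hf$, it follows that
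\[
\js k=\widetilde DA+(1+A)\js h .
\]
Thus \eqref{dlog} equals $\theta((1+A)^{-1}\js k)-\theta(\js h)$. Finally, $\theta(\js h)=\tau(T\cdot h)$ by the Schwinger--Dyson equation for $X$, which extends to $\ps^{(3)}$ by continuity.
\end{proof}

\begin{prop}\label{gibbs}
If $f\in B$ satisfies \eqref{MA}, then the law of $Y=X+f(X)$ is a free Gibbs state with perturbation $W$.
\end{prop}

\begin{proof}
Fix $n\in\nz$ and $P\in\ps$. Let $k$ be the sequence with $k_n=P(y)$ and $k_i=0$ for $i\ne n$, and put $h=(1+A)^{-1}\#k\in\ps_1^{(3)}$. Then $D_hy_i=k_i$ for every $i$.

The functional $\tau\circ D_h$ is bounded on $\ps^{(3)}$ and vanishes on constants and commutators, so it is unchanged by composition with $\sy$. By \eqref{MA} we have $T\cdot f=\sy\Phi(f)$. Therefore
\begin{equation}\label{var}
\tau\Big(D_h\big[T\cdot f+\tfrac12f\cdot f+W(y)\big]\Big)=\tau\big(D_hL(f)\big).
\end{equation}
We compute the two sides.

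Up to a commutator, $T_if_i+\frac12f_i^2$ equals $\frac12y_i^2-\frac12T_i^2$. Also $\tau(D_h[W(y)])=\tau((\ds W)(y)\cdot k)$. This holds when $W$ is a word, by the Leibniz rule and traciality, and both sides are bounded in $W\in\ps^{(5)}$. So the left side of \eqref{var} is
\[
\tau\Big(\big[y_n+(\ds_nW)(y)\big]P(y)\Big)-\tau(T\cdot h).
\]

The Leibniz rule also gives $\partial_j[P(y)]=\sum_i(\partial_iP)(y)\,\partial_jy_i$. In other words $\js k=K(1+A)$, where $K_{ni}=(\partial_iP)(y)$ and the other rows of $K$ vanish. Since $\theta$ is a trace, $\theta((1+A)^{-1}\js k)=\theta(K)$. By Lemma \ref{jacobi}, the right side of \eqref{var} is
\[
(\tau\otimes\tau)\big((\partial_nP)(y)\big)-\tau(T\cdot h).
\]
Cancelling $\tau(T\cdot h)$ leaves \eqref{SD} for $\tau_Y$.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{fixed}
If $\|W\|_{S+1}\le\frac12$, then \eqref{MA} has a solution $f\in B$. It satisfies $\|\Phi(f)\|_S<1$ and $\|f\|_{S,1}\le\|W\|_S$.
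\end{prop}

\begin{proof}
For $f\in B$, Lemma \ref{log} gives
\[
\|\Phi(f)\|_S\le\tfrac27+\tfrac1{32}+\tfrac12<1 .
\]
The three terms of $\Phi$ are Lipschitz on $B$ with constants $\frac87$, $\frac14$ and $\frac23$. The last constant comes from Lemma \ref{basic}(iii) with $r=S+1$ and $s=S+\frac14$. By Lemma \ref{basic}(iv), $\ds\Sigma$ has norm at most $\frac14$. Hence $\ds\Sigma\Phi$ maps $B$ into itself, with Lipschitz constant at most $\frac14(\frac87+\frac14+\frac23)<\frac23$. Its fixed point satisfies $\|f\|_{S,1}\le\frac23\|f\|_{S,1}+\frac14\|W\|_S$, because $\Phi(0)=-W$.
\end{proof}

\subsection{Monotonicity and the isomorphisms}

\begin{proof}[Proof of Theorem \ref{main}]
Removing the constant term of $W$ does not affect \eqref{SD} and does not increase its norms. We may therefore assume
\[
\|W\|_{S+1}\le\frac{S+1}{R+1}\|W\|_{R+1}\le\frac12 .
\]
Let $f$ be given by Proposition \ref{fixed}, and put $g=\sy\Sigma\Phi(f)$. Then $g=g^*\in\ps^{(S)}$ is cyclically symmetric and $\ds g=f$. This proves (ii), and (iii) is Lemma \ref{inverse}.

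By Proposition \ref{gibbs}, $\tau_Y$ is a free Gibbs state with perturbation $W$. It is $\frac94$-bounded, hence $(R+1-\delta)$-bounded. Lemma \ref{unique} applies with $\rho=R+1$, because $S+1\ge5$, and gives $\tau_Y=\psi_Z$.

For monotonicity, choose self-adjoint polynomials $u_m\to\Phi(f)$ in $\ps^{(S)}$ with $\|u_m\|_S\le1$, and put $p_m=\Sigma u_m$. Then $\ds p_m\to f$ in $\ps_1^{(S)}$, so $(\ds p_m)(X)\to Y-X$ in $\ell^2(\nz,L^2M)$. By \eqref{Jbound} and Lemma \ref{basic}(iv), the operator $(\js\ds p_m)(X)$ has norm at most $\|\js\ds p_m\|_{2\otimes2}\le\frac18$. It is also self-adjoint. Indeed, $\partial_j\ds_iw$ is the sum of $a\otimes b$ over the rotations $T_iaT_jb$ of $w$, and these correspond to the rotations $T_ja^*T_ib^*$ of $w^*$. So the adjoint of $(\partial_j\ds_ip_m)(X)$ in $M\bar\otimes M^{op}$ is $(\partial_i\ds_jp_m)(X)$. Thus $1+(\js\ds p_m)(X)\ge0$, which proves (i).

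The states $\psi$ and $\tau$ are faithful and normal, and $\psi_Z=\tau_Y$. By uniqueness of the GNS representation, $Z_n\mapsto Y_n$ extends to state-preserving isomorphisms of the generated $C^*$-algebras and von Neumann algebras. By (iii), $Y$ and $X$ generate the same $C^*$-algebra, hence the same von Neumann algebra $M\cong L(\fz_\infty)$.
\end{proof}

\begin{rem}
The proof never uses that the index set is infinite. With $N$ variables it gives the transport of \cite{GS14}, with constants independent of $N$.
\end{rem}

\section{The condition on the operator norms}\label{sec:norm}

The admissible size of $W$ in Theorem \ref{main} has to tend to zero with $\delta$. The reason is familiar from one-matrix models: the Schwinger--Dyson equation does not determine how mass is shared between two wells of a potential (see, for example, \cite{BG}). A perturbation that is small at radius $\rho$ can create a second well just inside that radius.

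\begin{prop}\label{example}
Let $\rho>2$ and $\epsilon>0$. There are a polynomial $W=W^*$ with $\|W\|_\rho<\epsilon$ and a self-adjoint sequence $Z$ in a tracial von Neumann algebra with $\sup_n\|Z_n\|<\rho$, such that the law of $Z$ is a free Gibbs state with perturbation $W$ and $C^*(Z_n\colon n\in\nz)\not\cong C^*(X_n\colon n\in\nz)$.
\end{prop}

\begin{proof}
For a large integer $d$, put $a=\rho(1-1/d)>2$ and
\[
m(t)=\big(1-(t/a)^d\big)\big(1-2(t/a)^d\big),\qquad p(t)=\frac{m(t)}{t-a}.
\]
As $d\to\infty$, $m\to1$ uniformly on $[-2,2]$. So the polynomial $p$ is negative on $[-2,2]$, while $p(a)=d/a>0$. For small $\lambda\ge0$, let $E=[-2,2]\cup[a-\lambda,a+\lambda]$ and
\[
F(\zeta)=p(\zeta)\sqrt{\zeta^2-4}\,\sqrt{(\zeta-a)^2-\lambda^2}\qquad(\zeta\notin E),
\]
where each root is asymptotic to $\zeta$ at infinity. By the signs of $p$, the boundary values of $F$ on $E$ are $i|F|$ from above and $-i|F|$ from below. Let $U$ be the polynomial part of $F$ at infinity, which has real coefficients. By Cauchy's formula, $G=\frac12(U-F)$ is the Cauchy transform of the measure $d\nu=\frac1{2\pi}|F(t)|\,dt$ on $E$. The function $G^2-UG=\frac14(F^2-U^2)$ is a polynomial. Multiplying it by a polynomial $P$ and integrating over a large circle gives
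\[
\int UP\,d\nu=\iint\frac{P(s)-P(t)}{s-t}\,d\nu(s)\,d\nu(t).
\]
Hence, with $c=\nu(E)$, the probability measure $\nu/c$ satisfies \eqref{SD} in one variable for the polynomial $W$ defined by $W(0)=0$ and $W'(t)=U(t)/c-t$.

We check that $W$ can be made small. For $\lambda=0$ we have $F=m(\zeta)\sqrt{\zeta^2-4}$, and $c\to1$ as $d\to\infty$. Moreover, $U(\zeta)-\zeta$ is the polynomial part of
\[
\big(2a^{-2d}\zeta^{2d}-3a^{-d}\zeta^d\big)\sqrt{\zeta^2-4}.
\]
Write $\sqrt{\zeta^2-4}=\sum_{j\ge0}b_j\zeta^{1-j}$, so that $\sum_j|b_j|\rho^{-j}<\infty$. The primitive, vanishing at $0$, of the polynomial part of $\zeta^\ell\sqrt{\zeta^2-4}$ has $\rho$-norm
\[
\rho^{\ell+2}\sum_{j\le\ell+1}\frac{|b_j|\rho^{-j}}{\ell+2-j}=o(\rho^\ell)\qquad(\ell\to\infty),
\]
by dominated convergence. Since $(\rho/a)^d\le4$, it follows that $\|W\|_\rho<\epsilon$ for $\lambda=0$ and $d$ large. Fix such a $d$. The Laurent coefficients of $F$, which determine $U$ and $c$, are continuous in $\lambda$. So we can fix $\lambda>0$ with $\|W\|_\rho<\epsilon$ and $a+\lambda<\rho$.

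Take the $Z_n$ freely independent, with $Z_1$ of law $\nu/c$ and the others standard semicircular. For a freely independent family, the one-variable integration by parts formula for each $Z_n$ remains valid, with $\partial_n$, for polynomials in all the variables \cite[Proposition 3.6]{Voi98}. Thus the law of $Z$ is a free Gibbs state with perturbation $W(T_1)$. The spectrum $E$ of $Z_1$ is disconnected, so $C^*(Z_n\colon n\in\nz)$ contains a nontrivial projection. On the other hand, a semicircular variable is a continuous function of a Haar unitary. Hence $C^*(X_n\colon n\in\nz)$ embeds unitally in $C^*_r(\fz_\infty)\subset C^*_r(\fz_2)$, which has no nontrivial projections \cite{PV}.
\end{proof}

\begin{rem}
The application to mixed $q$-Gaussian algebras \cite[Theorem 1.4]{NZ} is not affected by this example. There Nelson and Zeng construct, for some $R>5$, a perturbation with $\|W\|_R<\frac e2\log\frac R5\le\frac R{10}$, and the generators have norm less than $4$. So Theorem \ref{main} applies with $\delta=1$, $S=4$ and $R-1$ in place of $R$. Their construction of $W$ is a separate argument, which we have not revisited.
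\end{rem}

\end{document}
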